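\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the tight bound for judicious $3$-partitions,\\ with an extension to $k$ parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuang and Wang proved that every graph with $m$ edges has a $3$-partition in which each part spans at most $(m+h)/9$ edges and at least $(2m+h)/3$ edges cross, where $h=\sqrt{2m+1/4}-1/2$. We give a short proof from first principles. It uses no stability theorem, no analysis of small graphs and no calculus. One further observation extends the argument to any number of parts, which answers a question of Bollob\'as and Scott.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. For a vertex set $X$, let $e(X)$ be the number of edges inside $X$, and let $d_X(x)$ be the number of neighbours of $x$ in $X$. We write $e(V_1,\dots,V_k)$ for the number of edges joining different parts of a partition, and put $h(m)=\sqrt{2m+1/4}-1/2$. Our aim is a simple proof of the following theorem.

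\begin{theorem}[Kuang and Wang {\cite[Theorem 1.3]{KW}}]\label{thm:three}
Every graph with $m$ edges has a vertex partition $(V_1,V_2,V_3)$ with
\[
\max_i e(V_i)\le \frac m9+\frac{h(m)}9
\qquad\text{and}\qquad
e(V_1,V_2,V_3)\ge \frac{2m}3+\frac{h(m)}3 .
\]
\end{theorem}

Both bounds are tight for $K_{3n+1}$. We allow empty parts. This loses nothing when there are at least as many vertices as parts: moving a vertex from a part of size at least two into an empty part increases no $e(V_i)$.

\paragraph{Previous results.}
Bollob\'as and Scott \cite{BScut,BSprob} asked whether every graph with $m$ edges has a $k$-partition with
\begin{equation}\label{eq:BS}
\max_i e(V_i)\le \frac m{k^2}+\frac{k-1}{2k^2}h(m)
\qquad\text{and}\qquad
e(V_1,\dots,V_k)\ge \frac{k-1}k m+\frac{k-1}{2k}h(m)-c,
\end{equation}
where $c=(k-2)^2/(8k)$; see \cite[Problem 1.2]{KW} for this formulation. They proved each inequality separately \cite{BSexact,BScut}, and both together for $k=2$ \cite{BSexact}, where the second is Edwards' bound \cite{Ed}. Xu and Yu \cite{XY11} proved \eqref{eq:BS} with $c=17k/8$. Liu and Xu \cite{LX} obtained $c=(k-2)^2/(2k-2)$, which is $1/4$ for $k=3$. Gutin, Nielsen, Yeo and Zhou \cite{GNYZ} proved a weighted analogue for $k=3$, with the maximum and average degrees in place of $h(m)$.

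Theorem~\ref{thm:three} is \eqref{eq:BS} with $k=3$ and $c=0$. Kuang and Wang also answered the question for $m<2k^2$. Their proof of Theorem~\ref{thm:three} is the only earlier one I know. It combines a stability theorem for judicious bipartitions, a structural case analysis covering $m<18$, a series of concavity estimates for $m\ge18$, and a separate argument when an odd clique appears.

\paragraph{What is new.}
Section~\ref{sec:three} proves Theorem~\ref{thm:three} without any of these ingredients and without quoting any result. The same lines prove the case $k=2$, which is needed along the way. The idea is that a set with slightly too many edges has \emph{two} vertices suitable for deletion. We delete one. Tie-breaking among maximum cuts forces the other to have one more neighbour than the usual count gives, and this single edge makes the bound exact.

Section~\ref{sec:all}, which is not needed for Theorem~\ref{thm:three}, extends the method to all $k$. To my knowledge the question was open for every $k\ge4$.

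\begin{theorem}\label{thm:all}
For every $k\ge2$, every graph with $m$ edges has a $k$-partition satisfying \eqref{eq:BS} with $c=(k-2)^2/(8k)$.
\end{theorem}

\paragraph{Credit for the tools.}
Lemma~\ref{lem:cut} is the standard colouring proof of Edwards-type bounds; see \cite{Alon,Locke}. The scheme of shrinking the largest part of a maximum cut and repartitioning the rest comes from \cite{BSexact,XY09}. Tie-breaking between partitions and the vertex of second smallest degree both appear in \cite{KW}, the latter in the proof of the stability theorem.

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

The \emph{cost} of a partition is $\sum_i e(V_i)$. For real $r\ge0$ put
\[
U=\frac{r(r+1)}2,\qquad L=\frac{r(r-1)}2,\qquad\text{so that}\quad U-L=r,\quad U+L=r^2 .
\]
If $r=h(m)/k$, then $m=kr(kr+1)/2$, and \eqref{eq:BS} says that each part spans at most $U$ edges and the cost is at most $U+(k-1)L+c$. So Theorem~\ref{thm:three} is the case $k=3$ of the following statement.

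\begin{proposition}\label{prop:main}
Let $k\in\{2,3\}$ and let $G$ have $m=kr(kr+1)/2$ edges, where $r\ge0$ is real. Then $G$ has a $k$-partition of cost at most $U+(k-1)L$ in which each part spans at most $U$ edges.
\end{proposition}

\begin{lemma}\label{lem:cut}
Under the same hypotheses, $G$ has a $k$-partition of cost at most $U+(k-1)L$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Colour $G$ properly with the least number $\chi$ of colours. Any two colour classes are joined by an edge, so $\binom\chi2\le m$, that is, $\chi\le kr+1$. Distribute the classes uniformly at random into $k$ groups whose sizes differ by at most one. If $b$ is the remainder of $\chi$ modulo $k$, the number of pairs of classes that share a group is
\begin{equation}\label{eq:pairs}
\frac{\chi^2-k\chi+b(k-b)}{2k}.
\end{equation}
As $k\le3$, we have $b(k-b)\le k-1$, so this is at most $(\chi-1)(\chi-k+1)/(2k)$. Dividing by $\binom\chi2$ bounds the probability that a given edge lies inside a group. Hence the expected cost is at most
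\[
\frac mk\Bigl(1-\frac{k-1}{\chi}\Bigr)\le\frac mk\Bigl(1-\frac{k-1}{kr+1}\Bigr)=U+(k-1)L. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
A graph $H$ with more than $U$ edges has two distinct non-isolated vertices $u,v$ with $e(H-u)\ge L$ and $e(H-v)\ge L$.
\end{lemma}

\begin{proof}
Discard the isolated vertices and let $u,v$ be two vertices of smallest degrees, with $\deg u\le\deg v=d$. Then $e(H)\ge d(d+1)/2$. Indeed, if $H$ has at least $d+2$ vertices, then $d+1$ of them have degree at least $d$. If it has $d+1$ vertices, then every vertex other than $u$ is adjacent to all the others, so $H$ is complete.

If $d>r$, we get $e(H)-d\ge d(d-1)/2\ge L$. If $d\le r$, then $e(H)-d>U-r=L$.
\end{proof}

Call a $k$-partition \emph{optimal} if it minimizes the cost and, subject to this, minimizes $\sum_i e(V_i)^2$. Label its parts so that $e(V_1)\ge\dots\ge e(V_k)$. For $x\in V_1$ and $i\ne1$, it has two properties:
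\begin{enumerate}
\item[(a)] $d_{V_i}(x)\ge d_{V_1}(x)$;
\item[(b)] if $d_{V_i}(x)=d_{V_1}(x)>0$, then $e(V_i)\ge e(V_1-x)$.
\end{enumerate}
To see this, move $x$ to $V_i$. The cost changes by $d_{V_i}(x)-d_{V_1}(x)$. If that change is zero, the sum of squares changes by $2d_{V_1}(x)\bigl(e(V_i)-e(V_1-x)\bigr)$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take an optimal partition. Its cost is at most $U+(k-1)L$ by Lemma~\ref{lem:cut}. So we may assume $e(V_1)>U$, and then $e(V_k)<L$.

Let $A\subseteq V_1$ be minimal with $e(A)>U$, and take $u,v$ from Lemma~\ref{lem:two} applied to $G[A]$. The first part of our partition will be $W=A-v$. Put $w=e(W)$. By Lemma~\ref{lem:two} and the minimality of $A$,
\[
L\le w\le U .
\]
By (a), every $x\in W$ has $\deg_G x\ge k\,d_A(x)$. By (b), this is strict for $x=u$, because $e(V_k)<L\le e(A-u)\le e(V_1-u)$. Since $\sum_{x\in W}d_A(x)=e(A)+w$, the number of edges meeting $W$ is
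\[
\sum_{x\in W}\deg_G x-w\ \ge\ k\bigl(e(A)+w\bigr)+1-w\ \ge\ kU+(k-1)w+1 .
\]
As $m-kU=\binom k2r^2$, it follows that
\begin{equation}\label{eq:key}
e(G-W)+(k-1)w\le\binom k2r^2-1 .
\end{equation}

\emph{Let $k=2$.} By \eqref{eq:key}, the partition $(W,V(G)\setminus W)$ has cost at most $r^2=U+L$. Since $L\le w\le U$, both parts span at most $U$ edges.

\emph{Let $k=3$.} Write $e(G-W)=2\rho^2+\rho$ with $\rho\ge0$. Then \eqref{eq:key} reads
\begin{equation}\label{eq:rho}
2\rho^2+\rho+2w\le3r^2-1 .
\end{equation}
Since $2w\ge r^2-r$, we get $2\rho^2+\rho<2r^2+r$, so $\rho<r$. The case $k=2$ splits $G-W$ into two parts that span at most $\rho(\rho+1)/2\le U$ edges each and at most $\rho^2$ edges in total. Together with $W$ they form a $3$-partition of cost at most $w+\rho^2$. If $\rho\le r-1$, then $w+\rho^2\le U+r(r-1)=U+2L$. If $\rho>r-1$, then \eqref{eq:rho} gives $w+\rho^2\le(3r^2-r)/2=U+2L$.
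\end{proof}

This completes the proof of Theorem~\ref{thm:three}.

\section{Any number of parts}\label{sec:all}

For general $k$ we need about $k/2$ extra edges instead of one. We find them by applying Lemma~\ref{lem:cut} to pairs of parts. Put
\[
M_k(r)=\frac{kr(kr+1)}2,\qquad
F_k(r)=\frac{(kr+1-k/2)^2}{2k}=U+(k-1)L+\frac{(k-2)^2}{8k}.
\]
Theorem~\ref{thm:all} follows by taking $r=h(m)/k$ in the next statement.

\begin{proposition}
Let $k\ge2$ and $r\ge0$. Every graph $G$ with at most $M_k(r)$ edges has a $k$-partition of cost at most $F_k(r)$ in which each part spans at most $U$ edges.
\end{proposition}

\begin{proof}
We use induction on $k$. The case $k=2$ follows from Proposition~\ref{prop:main}, since $U$ and $F_2(r)=r^2$ increase with $r$. Let $k\ge3$. If $G$ is $k$-colourable, we are done. Otherwise its chromatic number satisfies $k+1\le\chi\le kr+1$, and so $r\ge1$.

Take the random partition from the proof of Lemma~\ref{lem:cut}. By \eqref{eq:pairs} and $b(k-b)\le k^2/4$, a given edge lies inside a part with probability at most
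\[
\frac1k\cdot\frac{\chi-k/2}{\chi}\cdot\frac{\chi-k/2}{\chi-1}.
\]
This increases with $\chi$ for $\chi>k$. Replacing $\chi$ by $kr+1$ and multiplying by $M_k(r)$ gives $F_k(r)$. Hence an optimal partition $(V_1,\dots,V_k)$ has cost at most $F_k(r)$. Write $e_i=e(V_i)$. We may assume $e_1>U$.

\medskip\noindent\emph{Step 1: choosing $W$.}
Start with $A=V_1$. As long as possible, delete from $A$ a non-isolated vertex of $G[A]$ while keeping $e(A)>U$. For $x$ in the final set $A$, put
\[
y(x)=\deg_G x-k\,d_A(x),
\]
which is nonnegative by (a), and write $y(X)=\sum_{x\in X}y(x)$. Take $u,v$ from Lemma~\ref{lem:two} applied to $G[A]$, named so that $y(v)\le y(u)$. Put $W=A-v$, $w=e(W)$ and $d=d_A(v)\ge1$. Then
\[
L\le w\le U\qquad\text{and}\qquad y(W)\ge y(A)/2 .
\]
Exactly $k\,e(A)+(k-1)w+y(W)$ edges meet $W$. Since $M_k(r)-kU-(k-1)L=M_{k-1}(r)$, we obtain
\begin{equation}\label{eq:rest}
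e(G-W)\le M_{k-1}(r)-(k-1)(w-L)-g,\qquad\text{where } g=k\bigl(e(A)-U\bigr)+y(W).
\end{equation}

\medskip\noindent\emph{Step 2: if $d\le r$, then $y(A)\ge k-1$.}
If $A\ne V_1$, the last vertex deleted in forming $A$ has a neighbour $x\in A$. Then $d_{V_1}(x)\ge d_A(x)+1$, so $y(x)\ge k$ by (a).

If $A=V_1$, then $y(A)=\sum_{i=2}^k\bigl(e(V_1,V_i)-2e_1\bigr)$. By (a), each term is a nonnegative integer, so it suffices to show that none is zero. Suppose that $e(V_1,V_i)=2e_1$. Then equality holds in (a) for this $i$ and every $x\in V_1$. Applying (b) to $v$ gives $e_i\ge e_1-d=w\ge L$.

The graph $G[V_1\cup V_i]$ has $3e_1+e_i$ edges; write this number as $2\sigma^2+\sigma$ with $\sigma\ge0$. Its bipartition $(V_1,V_i)$ has minimum cost, so Lemma~\ref{lem:cut} gives $\sigma^2\ge e_1+e_i>U+L=r^2$. Therefore
\[
d\ge e_1-e_i=(3e_1+e_i)-2(e_1+e_i)\ge\sigma>r,
\]
a contradiction.

\medskip\noindent\emph{Step 3: bounding $g$.}
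Define $t$ by $w-L=t(r-\frac12)$. Since $0\le w-L\le r$ and $r\ge1$, we have $0\le t\le2$. We claim that
\begin{equation}\label{eq:gain}
g\ge t(k-t)/2 .
\end{equation}
If $d\ge r$ or $t\ge1$, then
\[
e(A)-U=(w-L)+d-r=\frac t2+t(r-1)+d-r\ge\frac t2,
\]
so $g\ge kt/2$. If $d<r$ and $t<1$, then Step 2 gives $g\ge y(W)\ge(k-1)/2\ge t(k-t)/2$.

\medskip\noindent\emph{Step 4: induction.}
Put $\rho=r-t/(k-1)$, so that $0\le\rho\le r$. By \eqref{eq:rest} and \eqref{eq:gain},
\[
e(G-W)\le M_{k-1}(r)-(k-1)rt+\frac{t(t-1)}2=M_{k-1}(\rho).
\]
By induction, $G-W$ has a $(k-1)$-partition in which each part spans at most $\rho(\rho+1)/2\le U$ edges and whose cost is at most
\[
F_{k-1}(\rho)=F_{k-1}(r)-t\Bigl(r-\frac12\Bigr)-\frac{t(2-t)}{2(k-1)}\le F_{k-1}(r)-(w-L).
\]
Add $W$ as the remaining part. It spans $w\le U$ edges, and the total cost is at most $F_{k-1}(r)+L$. This is at most $F_k(r)$, because $(k-2)^2/(8k)$ increases for $k\ge2$.
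\end{proof}

\end{document}
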